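\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ii}{\mathrm i}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mx}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

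\title{Exchange of Stability for Flow-Induced Oscillations of a Spring-Mounted Body in a Navier--Stokes Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a rigid body attached to an undamped spring in a uniform three-dimensional stream of viscous liquid. Time-periodic motions are known to bifurcate from a steady state when a simple, non-resonant pair of eigenvalues crosses the imaginary axis at non-zero speed. Their stability has remained open. We prove that, at the first instability, a supercritical branch is nonlinearly asymptotically stable and a subcritical one is unstable, even if the Landau coefficient vanishes. More generally, at a simple critical pair and without any crossing condition, we construct an analytic function of one variable that governs the local dynamics. Its critical points give all small periodic motions, of any period. Unless it is constant, it also decides their stability, and every motion that stays small converges to a steady or periodic one. Finally, we show that bifurcation takes place under any net crossing of eigenvalues, with no simplicity, non-resonance or transversality assumption.
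\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A body held by a spring in a uniform stream stays at rest while the stream is slow, and starts to vibrate once the Reynolds number $\lambda$ passes a threshold. The usual explanation has two parts: a periodic motion branches off the steady state, and it acquires the stability that the steady state loses. The second part is what makes the vibration observable.

For a Navier--Stokes liquid filling the three-dimensional exterior of the body, the first part was established by Galdi \cite[Theorem 11.1]{G22}. Bonheure, Galdi and Gazzola \cite{BGG} extended it to anisotropic springs. These authors assume that the steady state is nondegenerate and that a simple, non-resonant pair of eigenvalues crosses the imaginary axis transversally at $\lambda=\lambda_0$. They obtain an analytic branch of periodic solutions, locally unique among those with nearby frequency. Both papers single out the stability of this branch as the foremost open question.

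In bounded containers the answer is classical \cite{Io,JS,CR}, and rests on a gap between the critical eigenvalues and the rest of the spectrum. In an exterior domain the essential spectrum reaches the origin, so the usual center manifold and Floquet arguments do not apply. For flow past a fixed obstacle, bifurcation was studied by Babenko \cite{Ba}, Sazonov \cite{Sa1} and Galdi \cite{G15}. Sazonov also justified linearization at steady flows \cite{Sa2}, and studied the stability of periodic flows through the spectrum of the monodromy operator \cite{Sa3}. Exchange of stability without a spectral gap was proved for a reaction-diffusion-convection model by Brand, Kunze, Schneider and Seelbach \cite{BKSS}. For the body-spring system, stability of equilibria under an energy criterion is treated in \cite{G22,BGG2}.

The purpose of this article is to settle the stability question and to weaken the hypotheses for bifurcation. Suppose that the steady state is nondegenerate and that the imaginary axis carries just one pair of eigenvalues, which are simple. We construct an analytic function $\Psi(\rho)$, depending on $\lambda$, where $\rho\ge0$ is a squared amplitude. The small periodic motions, of whatever period, correspond exactly to the positive critical points of $\Psi$. If $\Psi$ is not constant, every motion that stays small converges to one of them or to the steady state. Such a state is asymptotically stable precisely when it is a strict local minimum of $\Psi$ and there is no unstable eigenvalue at $\lambda_0$. Otherwise it is unstable (Theorem \ref{thm:main}). In particular, at a first instability the branch of \cite{G22,BGG} is stable if supercritical and unstable if subcritical. In the supercritical case, all motions starting in a neighborhood independent of $\lambda$ exist globally and converge (Corollary \ref{cor:main}). Mass and stiffness are arbitrary, so the frequency may coincide with a natural frequency of the spring. We also prove that any net crossing of eigenvalues produces periodic motions (Theorem \ref{thm:mult}). This covers the multiple eigenvalues forced by symmetry, as for lateral oscillations of a sphere.

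The main obstacle is the mean flow. When the amplitude changes, so does the mean force on the body, and the wake needs infinite time and in general infinite energy to adjust. We therefore compare the solution with a modulated periodic flow whose wake is \emph{retarded}: at each distance it is generated by the earlier amplitude. The delay is controlled by the first moment in time of the Oseen kernel, which is bounded in space. This leads to a Lyapunov inequality for $\Psi$. The remaining ingredients are known. The splitting into mean and oscillatory parts is that of \cite{G15,G22}, the scalar reduced equation is as in \cite{GL}, the change of variables goes back to \cite{IW,Ta}, and the topological criterion behind Theorem \ref{thm:mult} is that of \cite{CMY,Ize}.

Some questions remain open. We obtain neither a rate of convergence nor an asymptotic phase, and we do not treat stability at multiple eigenvalues. When $\Psi$ is constant and there is no unstable eigenvalue, we show that asymptotic stability fails but do not decide Lyapunov stability. As in \cite{G22,BGG}, the spectral hypotheses are not verified for a specific body.

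The paper is organized as follows. Sections \ref{s:form}--\ref{s:ref} give the equations, the function spaces and an operator formulation. Section \ref{s:spec} studies the linearization. Section \ref{s:red} reduces the periodic problem to finite dimensions, and Section \ref{s:mult} applies this to multiple eigenvalues. The retarded wake is constructed in Section \ref{s:wake} and the Lyapunov inequality is proved in Section \ref{s:lyap}. Section \ref{s:main} contains the main theorem.

\section{Formulation of the Problem}\label{s:form}

The body occupies a bounded $C^2$ domain $\Omega_0\subset\R^3$ with connected exterior $\Omega$. We take the equations of \cite{G22,BGG}, multiply time and displacement by $\lambda$, and put $\nu=1/\lambda$:
\begin{equation}\label{eq:NS}
\begin{gathered}
\partial_tu-\partial_1u+(u-\dot\chi)\cdot\nabla u=\nu\Delta u-\nabla p,\qquad \Div u=0\quad\text{in }\Omega,\\
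u=\dot\chi+e_1\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ at infinity},\\
\ddot\chi+\nu^2\mathbb A\chi+\varpi\int_{\partial\Omega}(2\nu\mathbb D(u)-p\,\mathbb I)\,n=0 .
\end{gathered}
\end{equation}
Here $\chi$ is the displacement, $\varpi>0$ is the density ratio, $\mathbb D(u)$ is the symmetric gradient, and $n$ is the outer normal of $\Omega$. The matrix $\mathbb A$ is symmetric and positive definite; in \cite{G22} it is a multiple of the identity. We extend $u$ by $\dot\chi+e_1$ in $\Omega_0$.

Fix $\lambda_0>0$ and a corresponding steady solution $(u_0,\chi_0)$ with $\nabla u_0\in L^2$. Set $\mu=\lambda-\lambda_0$, $\kappa=\nu^2\mathbb A/\varpi$, and let $\nu_0,\kappa_0$ be the values at $\lambda_0$. By \cite[Theorems X.6.4 and VII.7.1]{Gb},
\begin{equation}\label{eq:u0}
u_0\in L^p\ \ (2<p\le\infty),\qquad \nabla u_0\in L^p\ \ (\tfrac43<p\le\infty),\qquad \partial_1u_0,\,D^2u_0\in L^p(\Omega)\ \ (1<p<\infty).
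\end{equation}
We call $s\neq0$ an \emph{eigenvalue} if the linearization of \eqref{eq:NS} has a non-zero solution $e^{st}(w,\xi)$ with $w\in H^2(\Omega)$. Multiplicities are algebraic. Up to the factor $-\lambda_0$, these are the eigenvalues of the linearized operator of \cite[Section 8]{G22}. We use two assumptions.
\begin{itemize}
\item[(H1)] The linearization at $(u_0,\chi_0)$ has no non-zero time-independent solution with $w\in L^6$ and $\nabla w,D^2w\in L^2(\Omega)$.
\item[(H2)] The only eigenvalues on the imaginary axis are $\pm\ii\zeta_0$, $\zeta_0>0$, and they are simple.
\end{itemize}
Assumption (H1) is (H1$'$) of \cite{G22} and is in force throughout. It yields a branch of steady states for $\lambda$ near $\lambda_0$ (see Section \ref{s:red}). Under (H2), let $\Lambda(\lambda)$ be the eigenvalue along this branch with $\Lambda(\lambda_0)=\ii\zeta_0$.

Steady and periodic states need not differ by a field of finite energy, so we use a larger phase space. Fix once and for all
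\[
2<q<\tfrac{12}5 ,
\]
and measure states $(u,\chi)$ by the norm $\|u\|_q+\|\nabla u\|_2+|\chi|$. A \emph{solution} is continuous in this norm and has $\partial_tu,D^2u\in L^2(0,T;L^2(\Omega))$ and $\chi\in H^2(0,T)$ on compact time intervals. An equilibrium or periodic orbit $\cO$ is \emph{stable} if all data close enough to $\cO$ generate global solutions that stay in any prescribed neighborhood of $\cO$. It is \emph{asymptotically stable} if, in addition, their distance to $\cO$ tends to zero. It is \emph{unstable} if it is not stable.

\section{Function Spaces and their Basic Properties}\label{s:spaces}

We write $a\lesssim b$ for $a\le Cb$. The constant never depends on time, on small $\mu$, or on the small parameter $\delta$ used below. Let $\PP$ be the Helmholtz projection in $\R^3$, and put
\[
G=e^{\Delta},\qquad \fB(a,c)=a\cdot\nabla c+c\cdot\nabla a .
\]

Let $H$ consist of the solenoidal $v\in L^2(\R^3)$ equal to a constant $\hat v$ in $\Omega_0$, with scalar product $\langle v,\psi\rangle=\int_\Omega v\cdot\psi+\varpi^{-1}\hat v\cdot\hat\psi$. Let $V$ consist of the solenoidal $v\in L^6(\R^3)$, constant in $\Omega_0$, with finite norm $\|\nabla v\|_2$. Let $V_2=\{v\in V:D^2v\in L^2(\Omega)\}$. Then
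\[
\|v\|_6+|\hat v|\lesssim\|\nabla v\|_2,\qquad \|v\|_\infty+\|\nabla v\|_6\lesssim\|v\|_{V_2},
\]
and smooth fields of compact support are dense in $H$; see \cite[Section 2]{G22}. The derivative $\partial_1$ maps $V$ into $H$ and is skew-symmetric on $V\cap H$. Define operators with values in $H$ by
\[
\langle\Pi f,\psi\rangle=\int_\Omega f\cdot\psi,\qquad \langle B\xi,\psi\rangle=\xi\cdot\hat\psi,\qquad Av=-\Pi\Delta v+2B\int_{\partial\Omega}\mathbb D(v)n\quad(v\in V_2).
\]
Then $\langle Av,\psi\rangle=\int\nabla v:\nabla\psi$ for $\psi\in V\cap H$. By Stokes regularity, $A$ is self-adjoint on $V_2\cap H$ and $\|v\|_{V_2}\lesssim\|Av\|_H+\|\nabla v\|_2$; see \cite[Lemma 4.1]{G22}.

Let $H_-$ be the space of $f\in H$ for which the norm
\[
\|f\|_{H_-}=\|f\|_H+\sup\{|\langle f,\psi\rangle|:\psi\in V\cap H,\ \|\nabla\psi\|_2\le1\}
\]
is finite. The maps $A:V_2\to H_-$, $\partial_1:V\cap H\to H_-$, $B:\R^3\to H_-$ and $\Pi:L^{6/5}\cap L^2\to H_-$ are bounded.

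\begin{lemma}\label{l:neg}
If $f=\Div\mathsf F+\nabla\pi\in L^2(\R^3)$, then $\|\Pi f\|_{H_-}\lesssim\|f\|_2+\|\mathsf F\|_2$. In particular, for solenoidal $a$,
\[
\|\Pi(a\cdot\nabla c)\|_{H_-}\lesssim\|a\otimes c\|_2+\|a\cdot\nabla c\|_2,\qquad
\|\Pi(I-G)f\|_{H_-}\lesssim\min\{\|f\|_2,\|\nabla f\|_2\},
\]
and for $a\in V\cap L^3$, $c\in V_2$,
\begin{equation}\label{eq:bil}
\|\Pi(a\cdot\nabla c)\|_{H_-}+\|\Pi(c\cdot\nabla a)\|_{H_-}\lesssim(\|a\|_3+\|\nabla a\|_2)\|c\|_{V_2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\langle\Pi f,\psi\rangle=-\int_{\R^3}\mathsf F:\nabla\psi-\hat\psi\cdot\int_{\Omega_0}f$. The particular cases follow from $a\cdot\nabla c=\Div(a\otimes c)$, the inequality $1-e^{-|k|^2}\le\min\{1,|k|^2\}$, and H\"older's inequality.
\end{proof}

For pairs $Z=(v,\xi)$ we use the spaces
\[
\cH=H\times\R^3,\qquad \cX=V_2\times\R^3,\qquad \cY=H_-\times\R^3,\qquad \cZ=(V\cap L^q)\times\R^3 .
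\]
The second factor of $\cH$ carries the scalar product $\kappa_0\xi\cdot\xi'$. Components of a pair are denoted by subscripts $v$ and $\xi$. For time averages we put $r=2q/(q+2)\in(1,\frac65)$ and
\begin{align*}
\cX_r&=\{(v,\xi)\in\cX:\ v\in L^q,\ \nabla v\in L^{4r/(4-r)},\ \partial_1v,D^2v\in L^r(\Omega)\},\\
\cY_r&=\{(\Pi f+B\xi,\xi'):\ f\in L^r\cap L^2(\Omega),\ \xi,\xi'\in\R^3\},
\end{align*}
the latter with the quotient norm. Thus $\cX_r\subset\cZ$, $\cY_r\subset\cY$ and $(u_0,0)\in\cX_r$. Since $q<\frac83$, fields $v,v'$ from $\cX_r$ have gradients in $L^{q/(q-1)}$, and so $v\cdot\nabla v'\in L^1\cap L^2$.

Finally, fix a ball $B_*$ centered at the origin and $\theta\in C_0^\infty(B_*)$ equal to $1$ near $\overline{\Omega_0}$. For a smooth solenoidal field $a$ on $\R^3$ put
\[
Ja=a-\operatorname{curl}\Big(\theta(x)\int_0^1 t\,a(tx)\times x\,dt\Big).
\]
By Poincar\'e's formula, $Ja$ is solenoidal, vanishes near $\overline{\Omega_0}$ and equals $a$ outside $B_*$. Moreover $\|a-Ja\|_{C^k}\lesssim\|a\|_{C^{k+1}(B_*)}$. If $v\in V$, then $v-JGv\in V\cap H$, with $H^1$ norm $\lesssim\|\nabla v\|_2$.

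\section{Reformulation of the Problem in Banach Spaces}\label{s:ref}

The term $\dot\chi\cdot\nabla u$ has a coefficient that does not decay in space. We localize it by using the laboratory frame far from the body. For small $\xi=\chi-\chi_0$ let $X_\xi(x)=x+\theta(x)\xi$ and
\[
\tilde u=T_\xi u:=(\det\nabla X_\xi)(\nabla X_\xi)^{-1}\,u\circ(X_\xi-\xi).
\]
This Piola transform preserves solenoidality. It is the identity near the body and a translation outside $B_*$. Both $T_\xi$ and its inverse are bounded on $V\cap L^q$ and strongly continuous in $\xi$. Hence
\[
(u,\chi)\mapsto Z=(v,\xi):=(T_\xi u-u_0,\ \chi-\chi_0)
\]
is a local homeomorphism onto a neighborhood of $0$ in $\cZ$. It preserves the class of solutions and the notions of stability.

The field $u(x-\xi(t),t)$ satisfies the first equation in \eqref{eq:NS} without the term $\dot\chi\cdot\nabla u$. Composing that equation with $X_\xi$ and multiplying by $(\nabla X_\xi)^\top$, we get
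\begin{gather*}
\partial_t\tilde u-\partial_1\tilde u+\tilde u\cdot\nabla\tilde u+\cR=\nu\Delta\tilde u-\nabla\tilde p,\\
\cR=\mathsf a\,\partial_t\tilde u+\sum_{|\alpha|\le2}\mathsf a_\alpha D^\alpha\tilde u+\sum_{|\alpha|\le1}\big(\mathsf b_\alpha[\hat v]+\mathsf c_\alpha[\tilde u]\big)D^\alpha\tilde u .
\end{gather*}
Brackets denote linear dependence. The coefficients are smooth in $x$, supported in $B_*$ and analytic in $(\xi,\mu)$, and $\mathsf a,\mathsf a_\alpha,\mathsf c_\alpha$ vanish at $\xi=0$. The conditions on $\partial\Omega$ are unchanged. The linear part $\cR_1$ of $\cR$ at $Z=0$, $\mu=0$ depends only on $(\xi,\hat v)$. So \eqref{eq:NS} is equivalent to
\begin{equation}\label{eq:Z}
\dot Z+LZ=N(Z,\dot Z,\mu),\qquad L=L_0+K,
\end{equation}
where
\begin{gather*}
L_0Z=(\nu_0Av-\partial_1v+B\kappa_0\xi,\ -\hat v),\qquad KZ=\big(\Pi[\fB(u_0,v)+\cR_1],\ 0\big),\\
N=\big(-(\nu-\nu_0)A(u_0+v)-\Pi(v\cdot\nabla v)-R,\ 0\big),\qquad R=B(\kappa-\kappa_0)(\chi_0+\xi)+\Pi(\cR-\cR_1).
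\end{gather*}
The form of $\cR$ gives the following estimate. If $\|Z\|_{V\times\R^3}+\|Z_*\|_\cX+\|Z_*'\|_\cH+|\mu|\lesssim\delta$, then
\begin{equation}\label{eq:R}
\|R(Z,Z',\mu)-R(Z_*,Z_*',\mu)\|_{H_-}\lesssim\delta\big(\|v-v_*\|_{H^2(\Omega\cap B_*)}+|\xi-\xi_*|+\|v'-v_*'\|_{L^2(\Omega\cap B_*)}\big).
\end{equation}

The differential of the change of variables at the steady state is
\[
(w,\xi)\mapsto\big(w-(1-\theta)\,\xi\cdot\nabla u_0+(\xi\cdot\nabla\theta)u_0-(u_0\cdot\nabla\theta)\xi,\ \xi\big).
\]
The added field vanishes near the body and lies in $V_2\cap H$, by \eqref{eq:u0} and interior regularity. This map is therefore an isomorphism of $\cH$ and of $\cX$, and it conjugates the linearizations of \eqref{eq:NS} and \eqref{eq:Z}. The corresponding differential does the same at any nearby steady state. Thus the eigenvalues of Section \ref{s:form} are those of $-L$ in $\cH$, with domain $\cD=\cX\cap\cH$, and (H1) says that $L$ is injective on $\cX$.

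\begin{lemma}\label{l:loc}
If $\|Z(0)\|_\cZ+|\mu|$ is small, \eqref{eq:Z} has a solution on $[0,1]$. Solutions are unique, and can be continued, as long as they remain in a fixed small ball of $\cZ$.
\end{lemma}
\begin{proof}
The operator $L$ is a lower order perturbation of the self-adjoint operator $(\nu_0A,0)$. It therefore has maximal $L^2$ regularity on bounded intervals, for data in $(V\cap H)\times\R^3$. Subtracting $(JGv(0),0)\in\cX$ extends this to data in $V\times\R^3$. The resulting solutions belong to $L^2(\cX)\cap C(V\times\R^3)$ and have $\dot Z\in L^2(\cH)$. Since $\|v\cdot\nabla v'\|_2\lesssim\|\nabla v\|_2\|v'\|_{V_2}$, the map $N$ takes a small ball of this class into $L^2(\cH)$ with small Lipschitz constant. The contraction principle gives existence and, on short intervals, uniqueness. Finally $v(t)-v(0)$ is continuous in $V\cap H\subset L^q$.
\end{proof}

\section{Spectral Properties of the Linearized Operator}\label{s:spec}

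Let $\Sigma=\{s\in\C:\re s\ge0,\ s\ne0\}$.

\begin{lemma}\label{l:free}
For $s\in\Sigma$ the operator $s+L_0:\cD\to\cH$ is invertible, and
\begin{equation}\label{eq:free}
\|Z\|_\cX+|s|\|Z\|_\cH\lesssim\|(s+L_0)Z\|_\cY\qquad(Z\in\cD),
\end{equation}
uniformly in $s$. The operator $K$ is compact from $\cX$ to $\cY$ and from $\cX_r$ to $\cY_r$.
\end{lemma}
\begin{proof}
Let $(s+L_0)Z=F=(f,f')$. If $|s|\le1$, test the first equation with fixed compactly supported fields $\psi_j$ having $\hat\psi_j=e_j$. If $|s|\ge1$, use $s\xi=\hat v+f'$. In both cases $|\xi|\lesssim\|\nabla v\|_2+\|F\|_\cH$. Since $(s+\nu_0A)v=f+\partial_1v-B\kappa_0\xi$ and $A\ge0$, it follows that
\[
\|Z\|_\cX+|s|\|Z\|_\cH\lesssim\|\nabla v\|_2+\|F\|_\cH .
\]
Also $\nu_0\|\nabla v\|_2^2\le\re\langle F,Z\rangle$. Bounding the right side by $C\|F\|_\cY\|Z\|_\cX$ gives \eqref{eq:free}. Bounding it by $\|F\|_\cH\|Z\|_\cH$ gives $\|Z\|_\cH\le C(s)\|F\|_\cH$, with $C(s)$ locally bounded on $\Sigma$. Invertibility for large $s>0$ then extends to the connected set $\Sigma$.

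The term $\cR_1$ has finite rank. For $\fB(u_0,v)$ we use \eqref{eq:bil} and $\|\fB(u_0,v)\|_r\le\|u_0\|_q\|\nabla v\|_2+\|v\|_q\|\nabla u_0\|_2$. These bounds make the contribution of $|x|>R$ small for large $R$, and Rellich's theorem applies in $|x|<R$.
\end{proof}

\begin{lemma}\label{l:spec}
The spectrum of $-L$ in $\Sigma$ consists of finitely many eigenvalues of finite multiplicity. If $P$ is the sum of their Riesz projections and $Q=I-P$, then
\begin{equation}\label{eq:res}
\|Z\|_\cX+|s|\|Z\|_\cH\lesssim\|(s+L)Z\|_\cY\qquad(s\in\Sigma,\ Z\in Q\cD).
\end{equation}
Moreover $L:\cX_r\to\cY_r$ is an isomorphism.
\end{lemma}
\begin{proof}
By Lemma \ref{l:free} and the analytic Fredholm theorem, the spectrum in $\Sigma$ consists of isolated eigenvalues of finite multiplicity. Suppose that $s_n\in\Sigma$, $Z_n\in\cD$, $\|Z_n\|_\cX=1$ and $(s_n+L)Z_n\to0$ in $\cY$. Along a subsequence, $Z_n\rightharpoonup Z$ in $\cX$ and $KZ_n\to KZ$ in $\cY$. By \eqref{eq:free}, $Z\ne0$ and $|s_n|\|Z_n\|_\cH$ is bounded. This excludes $|s_n|\to\infty$. If $s_n\to0$, then $LZ=0$, contrary to (H1). So we may assume $s_n\to s\in\Sigma$. Then $Z_n\rightharpoonup Z$ in $\cH$ and $(s+L)Z=0$.

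Taking eigenvectors for $Z_n$ shows that eigenvalues accumulate neither at $0$ nor at $\infty$, so there are finitely many. Taking $Z_n\in Q\cD$ would produce an eigenvector in $Q\cH$, which is impossible. This and \eqref{eq:free} prove \eqref{eq:res}.

For a force in $L^r\cap L^2(\Omega)$ and a constant boundary value, the exterior Oseen problem has exactly one solution in $V_2$. This solution has the summability required in $\cX_r$, with the corresponding estimate \cite[Theorems VII.1.2, VII.2.1, VII.7.1]{Gb}. The balance of forces then determines $\xi$. Thus $L_0:\cX_r\to\cY_r$ is an isomorphism. Since $K$ is compact and $L$ is injective, so is $L$.
\end{proof}

The operator $L$ maps $\cD$ into $\cY$ and is invertible on $P\cH$. Hence $P\cH\subset\cY$, so that $P$ is bounded on $\cY$, and $|PZ|\lesssim\|LZ\|_\cH\lesssim\|Z\|_\cX$ for $Z\in\cD$. On an interval $(0,T)$ put
\[
\|\eta\|_1=\|\eta\|_\cH+\|\nabla\eta_v\|_2,\qquad \tn\eta=\sup_t\|\eta(t)\|_1+\|\eta\|_{L^2(\cX)}+\|\dot\eta\|_{L^2(\cH)} .
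\]

\begin{lemma}\label{l:lin}
If $\eta\in H^1(0,T;\cH)\cap L^2(0,T;\cX)$ and $Q(\dot\eta+L\eta-f)=0$, then, uniformly in $T$,
\[
\tn{Q\eta}\lesssim\|\eta(0)\|_1+\|f\|_{L^2(\cY)} .
\]
\end{lemma}
\begin{proof}
Let $\eta^1=(e^{-t(\nu_0A-\partial_1)}\eta_v(0),\,e^{-t}\eta_\xi(0))$. Testing its equation with $\eta^1_v$ and with $A\eta_v^1$ gives $\tn{\eta^1}\lesssim\|\eta(0)\|_1$. The same bound then holds for $f^1=\dot\eta^1+L\eta^1$ in $L^2(\cY)$ and for $\tn{Q\eta^1}$.

The function $Q(\eta-\eta^1)$ has zero initial value and forcing $Q(f-f^1)$, which we extend by zero for $t>T$. The resolvent of $-L$ on $Q\cH$ is holomorphic in $\re s>0$ and satisfies \eqref{eq:res}. The Laplace transform and the Paley--Wiener theorem therefore bound the two $L^2$ norms in $\tn{Q(\eta-\eta^1)}$.

For the supremum, write $(\partial_t+L_0)Q\eta=Qf-KQ\eta$. The right side is now bounded in $L^2(\cY)$, so the energy identity bounds $\|Q\eta(t)\|_\cH$. The identity $\frac d{dt}\|\nabla v\|_2^2=2\langle Av,\dot v\rangle$ bounds the gradient.
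\end{proof}

\section{Reduction of the Time-Periodic Problem}\label{s:red}

Let $\ii\zeta_0$, $\zeta_0>0$, be any eigenvalue; (H2) is not yet assumed. For $k\ge1$ let $P_k$ be the Riesz projection of $-L$ at $\ii k\zeta_0$, and let $E_k$ be its complex range, possibly zero. The space $E=\bigoplus E_k$ is finite dimensional. Let $\mathfrak X$ and $\mathfrak Y$ be the spaces of real Fourier series $\sum Z_ke^{\ii k\tau}$ with norms
\[
\|Z_0\|_{\cX_r}+\sum_{k\ne0}(\|Z_k\|_\cX+|k|\|Z_k\|_\cY),\qquad \|Z_0\|_{\cY_r}+\sum_{k\ne0}\|Z_k\|_\cY ,
\]
respectively. Given $z=(z_k)\in E$, $\zeta$ and $\mu$, we seek $Z\in\mathfrak X$ and $\beta=(\beta_k)\in E$ with
\begin{equation}\label{eq:LS}
\zeta\partial_\tau Z+LZ-N(Z,\zeta\partial_\tau Z,\mu)=2\re\sum_{k\ge1}\beta_ke^{\ii k\tau},\qquad P_kZ_k=z_k\quad(k\ge1).
\end{equation}
The circle acts on $Z$ by time shifts and on $E_k$ with weight $k$.

\begin{lemma}\label{l:LS}
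For $(z,\zeta,\mu)$ near $(0,\zeta_0,0)$, problem \eqref{eq:LS} has a unique small solution $(Z,\beta)$. It is real analytic and equivariant. For $z=0$ it is a steady state with $\beta=0$. Moreover
\[
\beta_k=S_k(\ii k\zeta,\mu)z_k+O(|z|^2),
\]
where $S_k(s,\mu)$ is holomorphic in $s$ near $\ii k\zeta_0$, and $S_k(s,0)=(s+L)|_{E_k}$. The zeros of $\det S_k(\cdot,\mu)$ are the eigenvalues near $\ii k\zeta_0$ of that steady state, with their multiplicities.
\end{lemma}
\begin{proof}
The map $N$ is analytic into $\mathfrak Y$. Indeed, a product $v_k\cdot\nabla v_l$ lies in $L^1\cap L^2$ if $k+l=0$, and is covered by \eqref{eq:bil} otherwise. The term $R$ is local, and $A$ acts boundedly on each mode.

The linearization of \eqref{eq:LS} at $(0,\zeta_0,0)$ is diagonal in $k$. It is invertible on the mean by Lemma \ref{l:spec}, and on each other mode by the definition of $P_k$. For large $k$ the inverses are uniformly bounded, by \eqref{eq:res} and the boundedness of $L:\cD\to\cY$. The analytic implicit function theorem applies, and uniqueness gives equivariance. In particular $Z$ is constant and $\beta=0$ when $z=0$.

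Write the linearization of \eqref{eq:Z} at this steady state as $M_\mu\dot Z+L_\mu Z=0$, with $M_\mu=I+O(\mu)$. Differentiating \eqref{eq:LS} shows that $S_k(s,\mu)$ is the Schur complement of $sM_\mu+L_\mu$ on $E_k$. The complementary block is invertible for $s$ near $\ii k\zeta_0$, which gives the last assertion.
\end{proof}

Now assume (H2). Then $E=\C\varphi$ with $L\varphi=-\ii\zeta_0\varphi$. We identify $E$ with $\C$ and put $\iota(z)=z\varphi+\bar z\bar\varphi$.

\begin{proposition}\label{p:Phi}
There are real analytic functions $g(\rho,\mu)$, $\zeta(\rho,\mu)$ and $\Phi(z,\mu)=\overline\Phi(|z|^2,\mu)+\Phi^\sharp(z,\mu)$ near the origin, with $\overline\Phi\in\cX_r$ and $\Phi^\sharp\in\cX\cap\cY$, such that
\begin{equation}\label{eq:Phi}
\Phi'+L\Phi-N(\Phi,\Phi',\mu)=g\,\iota(z),\qquad \Phi':=\zeta\,D_z\Phi[\ii z],
\end{equation}
where $g$ and $\zeta$ are evaluated at $\rho=|z|^2$. The function $\overline\Phi$ is the average of $\Phi(ze^{\ii\tau},\mu)$ over $\tau$. Furthermore $\Phi(0,0)=0$, $D_z\Phi^\sharp(0,0)=\iota$, $\zeta(0,0)=\zeta_0$, and
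\begin{equation}\label{eq:g0}
g(0,\mu)=-(1+O(\mu))\re\Lambda(\lambda_0+\mu).
\end{equation}
\end{proposition}
\begin{proof}
By equivariance, $\beta=z\,c(|z|^2,\zeta,\mu)$ with $c$ analytic and $c(0,\zeta,0)=\ii(\zeta-\zeta_0)$. Solve $\operatorname{Im}c=0$ for $\zeta=\zeta(\rho,\mu)$, and let $g$ be the resulting value of $c$. Let $\Phi(z,\mu)$ be the value of $Z$ at $\tau=0$. Then $Z(\tau)=\Phi(ze^{\ii\tau},\mu)$, and \eqref{eq:LS} becomes \eqref{eq:Phi}. Finally, $S_1(s,\mu)=(s-\Lambda)\,e(s,\mu)$ with $e$ analytic and $e(s,0)=1$. Taking real parts in $\ii\zeta-\Lambda=g(0,\mu)/e(\ii\zeta,\mu)$ gives \eqref{eq:g0}.
\end{proof}

\section{Bifurcation at Multiple or Resonant Eigenvalues}\label{s:mult}

\begin{theorem}\label{thm:mult}
Assume {\rm(H1)} and let $\ii\zeta_0$, $\zeta_0>0$, be an eigenvalue. Suppose that, for $\lambda\neq\lambda_0$ near $\lambda_0$, none of the eigenvalues tending to the points $\ii k\zeta_0$, $k\ge1$, is purely imaginary. Suppose also that, among those tending to $\ii\zeta_0$, the number with positive real part differs on the two sides of $\lambda_0$.

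Then there are $\lambda_j\to\lambda_0$ and corresponding non-constant periodic solutions of \eqref{eq:NS} that converge uniformly to $(u_0,\chi_0)$. They have periods, not necessarily minimal, tending to $2\pi/\zeta_0$.
\end{theorem}
\begin{proof}
Let $n_k$ be the jump across $\lambda_0$ in the number of unstable eigenvalues near $\ii k\zeta_0$. Replacing $\zeta_0$ by a multiple, we may assume $n_1\ne0$ and $n_k=0$ for $k\ge2$. Let $D=\{|\zeta-\zeta_0|\le a,\ |\mu|\le a'\}$, with $a$ small and $a'$ small compared with $a$. By Lemma \ref{l:LS} and the argument principle, $\det S_k(\ii k\zeta,\mu)$ does not vanish on $\partial D$ and has winding number $\pm n_k$ there.

It suffices to show that $\beta$ vanishes somewhere on $\mathbb S\times D$ for every sufficiently small sphere $\mathbb S$ about $0$ in $E$. We can then shrink $D$ and $\mathbb S$. This is the criterion of \cite{CMY,Ize}; here is a short proof.

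Suppose $\beta$ has no zero there. On $\mathbb S\times\partial D$ it is equivariantly homotopic, without zeros, to its linear part. Glue two copies of the trivial bundle with fiber $E$ over $\mathbb S\times D$ by means of $\bigoplus S_k$. We obtain an equivariant bundle over $\mathbb S\times S^2$. The maps $\beta$ on one half and $z$ on the other give it a nowhere vanishing equivariant section.

Put $m_k=\dim E_k$ and $m=\sum m_k$. The rational equivariant cohomology of the base is $\mathbb Q[\mathsf x,\mathsf y]/(\mathsf x^m,\mathsf y^2)$. Over $S^2$, the $k$-th summand is a line bundle of degree $\pm n_k$ plus a trivial bundle. So the Euler class is
\[
\prod_{m_k>0}(k\mathsf x\pm n_k\mathsf y)(k\mathsf x)^{m_k-1}=\pm\,n_1\Big(\prod_k k^{m_k}\Big)\mathsf x^{m-1}\mathsf y\ne0,
\]
which contradicts the existence of the section.
\end{proof}

\section{The Retarded Wake}\label{s:wake}

From now on we assume (H1) and (H2), and omit $\mu$ from the notation. We have $P\cH=\iota(\C)\oplus\cH_u$, where $\cH_u$ is the spectral subspace of the eigenvalues with positive real part.

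By density, there is a projection $\ell$ onto $P\cH$ whose coefficients are scalar products with smooth elements of $\cH$ of compact support. It is defined on $\cZ$ as well. For small $\mu$, the map $(z,\omega)\mapsto\ell\Phi(z)+\omega$ is a diffeomorphism from a fixed neighborhood of zero in $\C\times\cH_u$ onto a neighborhood of zero in $P\cH$. So every small $Z\in\cZ$ has a unique decomposition with $(z,\omega)$ in that neighborhood,
\begin{equation}\label{eq:dec}
Z=\Phi(z)+\omega+y,\qquad\ell y=0,\qquad |z|+|\omega|+\|y\|_\cZ\lesssim\|Z\|_\cZ+|\mu| .
\end{equation}

In this section and the next, $Z$ is a solution of \eqref{eq:Z} on $[0,T]$ with
\begin{equation}\label{eq:small}
\|Z(t)\|_\cZ+|\mu|\le\delta\qquad(0\le t\le T),
\end{equation}
where $\delta$ is small. Then $z,\omega\in H^1(0,T)$. Put
\[
\rho=|z|^2,\qquad b=\dot z-\ii\zeta z,\qquad \Theta=\|y(0)\|_\cZ+\delta\|b\|_{L^2(0,T)} .
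\]
Note that $|\dot\rho|\lesssim\delta|b|$. The mean and total velocity fields of $\Phi$ are
\[
U=u_0+\overline\Phi_v(\rho),\qquad W=u_0+\Phi_v(z).
\]

Let $S(t)=e^{t(\nu\Delta+\partial_1)}$ on $\R^3$, and let $\Gamma(t)$ be the kernel of $\PP S(t)G$. The classical estimate of the unsteady Stokes tensor gives, for each $j\ge0$,
\[
|\nabla^j\Gamma(t,x)|\lesssim\gamma_j(t,x):=(1+t+|x+te_1|^2)^{-(3+j)/2}.
\]
The functions $\gamma_j$ decrease with $j$. Put $O_j=\int_0^\infty\gamma_j\,dt$ and $M_j=\int_0^\infty t\gamma_j\,dt$.

\begin{lemma}\label{l:ker}
The functions $O_0,O_1,M_0,M_1$ are bounded. Moreover $O_0\in L^p$ for $p>2$, $O_1\in L^p$ for $p>\frac43$, and $M_1\in L^p$ for $p>4$.
\end{lemma}
\begin{proof}
Boundedness for $|x|\le2$ is clear. Let $R=|x|\ge2$ and $\varrho=1+|x|+x_1$. Since $|x+te_1|^2=(t-R)^2+2t(\varrho-1)$, the base in $\gamma_j$ is $\gtrsim(t-R)^2+R\varrho$ for $R/2\le t\le2R$, and $\gtrsim(t+R)^2$ otherwise. Hence
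\[
O_j\lesssim(R\varrho)^{-1-j/2},\qquad M_j\lesssim R\,(R\varrho)^{-1-j/2}.
\]
It remains to use $\int_{|x|=R}\varrho^{-p}\,dS\lesssim R$ for $p>1$.
\end{proof}

We shall use an elementary fact about analytic functions $f$ with values in $L^p$ or in the finite measures. On a smaller parameter disc, $|f|$ and the first derivatives of $f$ are dominated by a single function in $L^p$, or a single finite measure. One simply sums the absolute values of the Taylor coefficients with suitable weights. For our functions, the norms of these majorants are bounded uniformly in $\mu$.

\begin{lemma}\label{l:rep}
There are vector measures $h(\rho)$ and a positive measure $m$, of uniformly bounded mass, such that
\[
GU=\int_0^\infty\Gamma(s)*h(\rho)\,ds,\qquad |h(\rho)|+|\partial_\rho h(\rho)|\le m .
\]
\end{lemma}
\begin{proof}
Averaging \eqref{eq:Phi} over the circle shows that $U=e_1$ in $\Omega_0$ and $-\nu\Delta U-\partial_1U+\nabla p=-f$ in $\Omega$. Here $f$ is the average of $W\cdot\nabla W+\cR$. As in the proof of Lemma \ref{l:LS}, $f$ is analytic in $\rho$ with values in $L^1\cap L^2$. So $\nabla p\in L^2(\Omega)$ is analytic too. Normalize $p\in L^6(\Omega)$ and extend it by zero.

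Then $-\nu\Delta U-\partial_1U+\nabla p=h$ in $\R^3$, where $h$ is the sum of $-f1_\Omega$ and the surface measure given by the stress on $\partial\Omega$. By the trace theorem, $h$ is analytic with values in the finite measures. This gives $m$. Finally $GU-S(t)GU=\int_0^t\Gamma(s)*h\,ds$, and $S(t)GU\to0$ in $L^6$.
\end{proof}

Define $d=d_0+d_1+d_2$ on $\R^3$ by
\begin{align*}
d_0(t)&=S(t)Gy_v(0),\\
d_1(t)&=\int_0^\infty\Gamma(s)*\big[h(\rho((t-s)_+))-h(\rho(t))\big]\,ds,\\
d_2(t)&=-\int_0^t\Gamma(t-s)*F(s)\,ds,\qquad F:=\fB(GU,d_1)+d_1\cdot\nabla d_1 .
\end{align*}
Thus $GU+d_1$ is the wake generated by the past values of the amplitude. The field $d_2$ absorbs the part of the convection that decays too slowly to be handled by Lemma \ref{l:lin}. By Duhamel's formula and Lemma \ref{l:rep},
\begin{equation}\label{eq:d}
(\partial_t-\nu\Delta-\partial_1)d=-G\partial_tU-\PP GF,\qquad d(0)=Gy_v(0).
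\end{equation}
The three summands have right sides $0$, $-G\partial_tU$ and $-\PP GF$, and $d_1(0)=d_2(0)=0$. We estimate them in the norms
\[
\mx f_p=\big\|\,\|f(\cdot,x)\|_{L^2(0,T)}\big\|_{L^p(\R^3)},
\]
in which time is integrated first.

\begin{lemma}\label{l:wake}
For each $j\ge0$,
\begin{align}
&\mx{\nabla^jd_i}_\infty+\mx{\nabla^j\partial_td_i}_\infty+\mx F_2\lesssim\Theta\qquad(i=0,1,2),\label{eq:w1}\\
&\|\nabla^jd_0\|_{L^2(L^{12})}+\mx{\nabla^jd_0}_{12}+\mx{\nabla^jd_2}_{12}\lesssim\Theta.\label{eq:w2}
\end{align}
There are functions $a_0(x)$, bounded in $L^p$ for each $p>2$, and $a_1(x)$, bounded in $L^p$ for each $p>\frac43$, both including $p=\infty$, such that
\begin{equation}\label{eq:w3}
|d_1|+|d_2|\lesssim\delta a_0,\qquad|\nabla^jd_1|+|\nabla^jd_2|\lesssim\delta a_1\quad(j\ge1).
\end{equation}
\end{lemma}
\begin{proof}
For $12\le p\le\infty$ we have $\|\nabla^jd_0(t)\|_p\lesssim(1+t)^{-\frac32(\frac1q-\frac1p)}\|y(0)\|_\cZ$. This is square integrable because $q<\frac{12}5$. Minkowski's inequality gives the assertions on $d_0$.

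By Lemma \ref{l:rep},
\[
|\nabla^jd_1(t,x)|\lesssim\int_0^\infty(\gamma_j(s)*m)(x)\,\big|\rho((t-s)_+)-\rho(t)\big|\,ds .
\]
The last factor is $\lesssim\delta^2$, and its norm in $L^2(0,T)$ is at most $s\|\dot\rho\|_{L^2}\lesssim s\Theta$. Therefore
\[
|\nabla^jGU|+\delta^{-2}|\nabla^jd_1|\lesssim O_j*m,\qquad\|\nabla^jd_1(\cdot,x)\|_{L^2(0,T)}\lesssim\Theta\,(M_j*m)(x).
\]
With Lemma \ref{l:ker}, this proves \eqref{eq:w3} for $d_1$ and the bound for $\mx{\nabla^jd_1}_\infty$. It also gives
\[
\|F(\cdot,x)\|_{L^2(0,T)}\lesssim\Theta\big[(O_0*m)(M_1*m)+O_1*m\big](x),\qquad |F|\lesssim\delta^2(O_0*m)(O_1*m).
\]
The bracket lies in $L^p$ for every $p>\frac43$, so $\mx F_{3/2}+\mx F_2\lesssim\Theta$. The last product lies in $L^1$, and convolving it with $O_0$ and $O_1$ gives \eqref{eq:w3} for $d_2$. Young's inequality in time gives
\[
\|\nabla^jd_2(\cdot,x)\|_{L^2(0,T)}\lesssim\big(O_0*\|F\|_{L^2(0,T)}\big)(x).
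\]
Since $O_0\in L^{12/5}\cap L^3$ and $\mx F_{3/2}\lesssim\Theta$, the right side is $\lesssim\Theta$ in $L^{12}\cap L^\infty$.

The bounds for time derivatives follow from the equations for the $d_i$, because $\|\nabla^jG\partial_tU\|_\infty\lesssim\delta|b|$ and $\|\nabla^j\PP GF\|_\infty\lesssim\|F\|_2$.
\end{proof}

\section{A Lyapunov Inequality}\label{s:lyap}

We now show that $z$ and $\omega$ obey ordinary differential equations up to an error that is small in $L^2(0,T)$. Define $\eta$ and $\fp\in P\cH$ by
\[
y=(Jd,0)+\eta,\qquad\fp=\iota(b+gz)+\dot\omega+L\omega,
\]
and put
\[
\mathcal I^2=\int_0^T\big(|gz|^2+|\omega|^2\big)\,dt .
\]

\begin{lemma}\label{l:key}
If $\delta$ is small enough, then
\[
\|\fp\|_{L^2(0,T)}+\tn\eta+\Theta\lesssim\|y(0)\|_\cZ+\delta\,\mathcal I .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the equation for $\eta$.} We have $\eta_v(0)=y_v(0)-JGy_v(0)$, so $\|\eta(0)\|_1\lesssim\|y(0)\|_\cZ$. By \eqref{eq:d},
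\[
\partial_t(U+d)=(I-G)\partial_tU+(\nu\Delta+\partial_1)d-\PP GF .
\]
The right side lies in $L^2(0,T;L^2)$, by Lemma \ref{l:wake} and $\nabla y_v(0)\in L^2$. Hence $\eta\in H^1(0,T;\cH)\cap L^2(0,T;\cX)$.

Write $\eta'=\eta_v+\omega_v$, so that $v=\Phi_v+Jd+\eta'$. Subtract \eqref{eq:Phi} from \eqref{eq:Z} and use
\[
\dot Z-\Phi'=D_z\Phi[b]+\dot\omega+(J\partial_td,0)+\dot\eta .
\]
Since $Jd$ vanishes near the body, we obtain
\begin{equation}\label{eq:eta}
\dot\eta+L\eta+\fp=f:=-(\Pi f_1+f_2,\,0)-f_3,
\end{equation}
with
\begin{align*}
f_1&=(\partial_t-\nu\Delta-\partial_1)Jd+\partial_tU+\fB(W,Jd)+Jd\cdot\nabla Jd,\\
f_2&=\Pi\big[v\cdot\nabla\eta'+\eta'\cdot\nabla(\Phi_v+Jd)\big]+(\nu-\nu_0)A\eta'+R(Z,\dot Z,\mu)-R(\Phi,\Phi',\mu),\\
f_3&=D_z\Phi^\sharp[b]-\iota(b)+(0,\partial_t\overline\Phi_\xi).
\end{align*}

\emph{Step 2: the far field.} We claim that $\|\Pi f_1\|_{L^2(H_-)}\lesssim\Theta$. By \eqref{eq:w1} and Sobolev's inequality, $d$ and $\partial_td$ are $O(\Theta)$ in $L^2(0,T;C^k(B_R))$ for any fixed $k$ and $R$. Also, $d$ is bounded in $C^k$ uniformly in time. Replacing $Jd$ by $d$ therefore changes $f_1$ by a field supported in $B_*$ that is $O(\Theta)$ in $L^2(L^2)$.

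After this replacement, \eqref{eq:d} turns $f_1$ into
\begin{multline*}
(I-G)(\partial_tU+F)+(I-\PP)GF+\fB(W-GU,d_1)\\
+\fB(W+d_1,d_0+d_2)+\fB(d_2,d_0)+d_2\cdot\nabla d_2+d_0\cdot\nabla d_0 .
\end{multline*}
We apply Lemma \ref{l:neg} to each term.
\begin{itemize}
\item For the first two terms we use $\|\nabla\partial_tU\|_2\lesssim\delta|b|$ and $\mx F_2\lesssim\Theta$. The second term is a gradient.
\item The field $W-GU=(I-G)U+\Phi_v^\sharp$ is analytic in $z$ with values in $H^1(\R^3)$. So it and its gradient have a time-independent majorant in $L^2$. We pair this with $\mx{d_1}_\infty+\mx{\nabla d_1}_\infty\lesssim\Theta$.
\item Each of the next three terms has one factor among $W,d_1,d_2$. Such a factor has a time-independent majorant in $L^{12/5}$, and its gradient has one in $L^2$. The other factor $c$ is $d_0$ or $d_2$, and satisfies $\mx c_{12}+\mx{\nabla c}_{12}+\mx c_\infty\lesssim\Theta$. H\"older's inequality applies because $\frac5{12}+\frac1{12}=\frac12$.
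\item For the last term we use $\sup_t\|d_0\|_{12/5}\lesssim\delta$ and the first bound in \eqref{eq:w2}.
\end{itemize}
This proves the claim.

\emph{Step 3: the remaining terms.} By \eqref{eq:small} and \eqref{eq:w3}, the fields $v$ and $\Phi_v+Jd$ are $O(\delta)$ in $V\cap L^3$, uniformly in time. We estimate $f_2$ by \eqref{eq:bil} and \eqref{eq:R}, using the local bounds for $d$ from Step 2. Proposition \ref{p:Phi} gives $\|f_3\|_\cY\lesssim\delta|b|$. Altogether,
\[
\|f\|_{L^2(\cY)}\lesssim\Theta+\delta\big(\tn\eta+\|\omega\|_{L^2}+\|\dot\omega\|_{L^2}\big).
\]

\emph{Step 4: conclusion.} Lemma \ref{l:lin} gives $\tn{Q\eta}\lesssim\|y(0)\|_\cZ+\|f\|_{L^2(\cY)}$. From $\ell y=0$ we get $P\eta=-\ell Q\eta-\ell(Jd,0)$. Since $\ell$ is local, $\|P\eta\|_{H^1(0,T)}\lesssim\tn{Q\eta}+\Theta$. Next, \eqref{eq:eta} gives $\fp=Pf-(\partial_t+L)P\eta$. Hence
\[
\|\fp\|_{L^2}+\tn\eta+\Theta\lesssim\|y(0)\|_\cZ+\delta\big(\tn\eta+\|b\|_{L^2}+\|\omega\|_{L^2}+\|\dot\omega\|_{L^2}\big).
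\]
Finally $|b|+|\dot\omega|\lesssim|\fp|+|gz|+|\omega|$. For small $\delta$, the terms with $\fp$ and $\eta$ are absorbed on the left.
\end{proof}

We fix such a $\delta$, small enough also for the next proof and for Lemma \ref{l:loc}. Set
\[
\Psi(\rho)=\frac12\int_0^\rho g(\rho',\mu)\,d\rho',\qquad\cE=\Psi(|z|^2)-\int_0^\infty|e^{sL}\omega|^2\,ds .
\]
The last integral is a positive definite quadratic form on $\cH_u$.

\begin{proposition}\label{p:lyap}
There are $C_0,\alpha>0$ such that every solution satisfying \eqref{eq:small} obeys
\begin{gather}
\cE(T)+\tfrac12\,\mathcal I^2\le\cE(0)+C_0\|y(0)\|_\cZ^2,\label{eq:L1}\\
\|y(T)\|_\cZ\lesssim\big(\|y(0)\|_\cZ^2+|\cE(0)-\cE(T)|\big)^\alpha.\label{eq:L2}
\end{gather}
If \eqref{eq:small} holds for all $t\ge0$, then $\|y\|_\cZ$, $\omega$ and $gz$ tend to zero as $t\to\infty$.
\end{proposition}
\begin{proof}
Write $\fp=\iota(\fp_c)+\fp_u$ with $\fp_u\in\cH_u$. Then
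\[
\dot z=(\ii\zeta-g)z+\fp_c,\qquad\dot\omega=-L\omega+\fp_u,
\]
and so
\[
\dot\cE\le-|gz|^2-|\omega|^2+C|\fp|\,(|gz|+|\omega|).
\]
By Lemma \ref{l:key}, $\cE(T)-\cE(0)\le-\mathcal I^2+C\mathcal I(\|y(0)\|_\cZ+\delta\mathcal I)$. This gives \eqref{eq:L1}.

Since $d_1,d_2$ vanish at $t=0$, \eqref{eq:w1} bounds each of their spatial derivatives pointwise by $C\Theta$. Interpolating with \eqref{eq:w3} gives $\|(J(d_1+d_2),0)\|_\cZ\lesssim\Theta^{2\alpha}$ for some $\alpha\in(0,\frac12)$. Also $\|(Jd_0,0)\|_\cZ\lesssim\|y(0)\|_\cZ$ and $\|\eta\|_\cZ\lesssim\tn\eta$. Lemma \ref{l:key} and \eqref{eq:L1} now give \eqref{eq:L2}.

Suppose that \eqref{eq:small} holds for all times. As $\cE$ is bounded, $\mathcal I$, $\Theta$, $\|\fp\|_{L^2}$ and $\tn\eta$ are finite on $(0,\infty)$. Thus $\omega\in H^1(0,\infty)$, and $\omega\to0$. The function $|z|$ is uniformly continuous because $b\in L^2$. So $|gz|$ is uniformly continuous and square integrable, and tends to zero.

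The function $\|\nabla\eta_v\|_2^2+|\eta_\xi|^2$ and its derivative are integrable, so it tends to zero. Since $\|\eta_v\|_2$ is bounded and $2<q<6$, we get $\eta\to0$ in $\cZ$. The heat flow $d_0$ tends to zero in $L^q$, and its gradient tends to zero in $L^2$. For each $x$, the derivatives $\nabla^jd_i(\cdot,x)$ lie in $H^1(0,\infty)$ and hence tend to zero. By \eqref{eq:w3} and dominated convergence, $(Jd,0)\to0$ in $\cZ$.
\end{proof}

\section{An Exchange of Stability Theorem}\label{s:main}

We now regard $g$, $\zeta$, $\Phi$ and $\Psi$ as depending on $\lambda$. Choose $\rho_0>0$ so that the disc $|z|^2<\rho_0$ lies in the domain of the coordinates \eqref{eq:dec}; we may assume $\delta^2\ll\rho_0$. For $0\le\rho<\rho_0$, let $\cO(\rho,\lambda)$ be the set $\{\Phi(z):|z|^2=\rho\}$, expressed in the original variables. Thus $\cO(0,\lambda)$ is the steady state. We call $\rho$ \emph{critical} if $\rho\,g(\rho,\lambda)=0$.

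\begin{theorem}\label{thm:main}
Let $\varpi>0$ and let $\mathbb A$ be symmetric and positive definite. Assume {\rm(H1)} and {\rm(H2)}. There is a neighborhood $\cU$ of $(u_0,\chi_0)$ such that the following holds for all $\lambda$ near $\lambda_0$.
\begin{itemize}
\item[\rm(a)] {\rm Existence and uniqueness.} If $\rho>0$ is critical, $\cO(\rho,\lambda)$ is the orbit of a solution of \eqref{eq:NS} with minimal period $2\pi/\zeta(\rho,\lambda)$. Every steady or periodic solution in $\cU$, whatever its period, has orbit $\cO(\rho,\lambda)$ for some critical $\rho$.
\item[\rm(b)] {\rm Convergence.} If $g(\cdot,\lambda)\not\equiv0$, every solution that remains in $\cU$ for all $t\ge0$ converges to $\cO(\rho,\lambda)$ for a single critical $\rho$.
\item[\rm(c)] {\rm Stability.} Let $\rho_*$ be critical and $\cO(\rho_*,\lambda)\subset\cU$. This orbit is asymptotically stable if and only if no eigenvalue at $\lambda_0$ has positive real part and $\rho_*$ is a strict local minimum of $\Psi$ on $[0,\rho_0)$.
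\item[\rm(d)] {\rm Instability.} Suppose that this condition fails, and that either $g(\cdot,\lambda)\not\equiv0$ or some eigenvalue at $\lambda_0$ has positive real part. Then the orbit is unstable, even under perturbations of finite energy.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\cU$ correspond to $\|Z\|_\cZ<\delta/2$, and let $|\mu|<\delta/2$.

(a) If $g(|z|^2,\lambda)=0$, then $\Phi(ze^{\ii\zeta t})$ solves \eqref{eq:Z}, by \eqref{eq:Phi}. Its first Fourier coefficient is not zero when $z\ne0$. Conversely, for a periodic solution in $\cU$ the quantities $y$, $\omega$ and $gz$ are periodic and tend to zero by Proposition \ref{p:lyap}. So they vanish identically. Lemma \ref{l:key} then gives $\fp=0$, that is, $\dot z=\ii\zeta z$.

(b) By analyticity, the critical values are isolated. Since $gz\to0$ and $|z|^2$ is continuous, $|z|^2$ converges to one of them. Moreover $\omega\to0$ and $y\to0$.

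For (c) and (d), take $\varepsilon>0$ small and consider a solution with small $\|y(0)\|_\cZ$. As long as
\begin{equation}\label{eq:box}
\big||z|^2-\rho_*\big|+|\omega|\le\varepsilon,
\end{equation}
the oscillation of $\cE$ is $O(\varepsilon)$. By \eqref{eq:L2}, the distance from $Z$ to the orbit is then bounded by a quantity that tends to zero with $\varepsilon$ and $\|y(0)\|_\cZ$. So the solution stays in $\cU$ and, by Lemma \ref{l:loc}, continues to exist as long as \eqref{eq:box} holds. If $g(\cdot,\lambda)\not\equiv0$, we also choose $\varepsilon$ so that $\rho_*$ is the only critical value within distance $\varepsilon$.

(c) Suppose that $\cH_u=\{0\}$ and $\rho_*$ is a strict local minimum. For data close enough to the orbit, the right side of \eqref{eq:L1} is smaller than $\Psi(\rho)$ at the points $\rho\ge0$ with $|\rho-\rho_*|=\varepsilon$. Hence \eqref{eq:box} holds for all times. This proves stability, and (b) gives convergence to the orbit.

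The converse follows from (d), except when $\cH_u=\{0\}$ and $g(\cdot,\lambda)\equiv0$. In that case other periodic orbits accumulate on $\cO(\rho_*,\lambda)$, so it is not asymptotically stable.

(d) The hypothesis and the analyticity of $\Psi$ provide points $(z,\omega)$ with $\cE<\Psi(\rho_*)$ and with $(|z|^2,\omega)$ arbitrarily near $(\rho_*,0)$. The data $\Phi(z)+\omega$ have $y(0)=0$, so they satisfy
\begin{equation}\label{eq:low}
\cE(0)+C_0\|y(0)\|_\cZ^2<\Psi(\rho_*).
\end{equation}
Suppose that a solution with such data satisfied \eqref{eq:box} forever. Then $\omega\to0$, and either $|z|^2\to\rho_*$ or $\Psi$ is constant. In both cases $\cE(t)\to\Psi(\rho_*)$, contradicting \eqref{eq:L1} and \eqref{eq:low}. So the solution leaves the region \eqref{eq:box}, and the orbit is unstable.

Condition \eqref{eq:low} is open in $\cZ$. The space $V\cap H$ is dense in $V\cap L^q$, since $v-Je^{t\Delta}v\to v$ as $t\to\infty$. We may therefore choose data that differ from a point of the orbit by an element of $\cH$. The difference has finite energy in the original variables too, because $T_\xi^{-1}$ changes a field of $V$ by an element of $L^2$.
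\end{proof}

Suppose now that $\re\Lambda'(\lambda_0)>0$. By \eqref{eq:g0} and the implicit function theorem,
\begin{equation}\label{eq:fac}
g(\rho,\lambda)=(\lambda_*(\rho)-\lambda)\,g_1(\rho,\lambda),\qquad g_1>0,\qquad\lambda_*(0)=\lambda_0,
\end{equation}
with $\lambda_*$ analytic. The periodic orbits form the branch $\cO(\rho,\lambda_*(\rho))$. Unless $\lambda_*$ is constant, it is strictly monotone for small $\rho\ge0$. The branch is \emph{supercritical} if $\lambda_*$ increases and \emph{subcritical} if it decreases. We do not require $\lambda_*'(0)\neq0$.

\begin{corollary}\label{cor:main}
Assume {\rm(H1)}, {\rm(H2)} and $\re\Lambda'(\lambda_0)>0$, and suppose that no eigenvalue at $\lambda_0$ has positive real part.
\begin{itemize}
\item[\rm(a)] If the branch is supercritical, its small periodic orbits are asymptotically stable. Moreover, there is a neighborhood $\cU_0$ of $(u_0,\chi_0)$ such that, for all $\lambda$ near $\lambda_0$, every solution starting in $\cU_0$ is global. It converges to the steady state if $\lambda\le\lambda_0$, and to the steady state or the periodic orbit if $\lambda>\lambda_0$. For $\lambda>\lambda_0$, there are arbitrarily small finite-energy perturbations of the steady state that converge to the periodic orbit.
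\item[\rm(b)] If the branch is subcritical, its small periodic orbits are unstable, and so is the steady state at $\lambda_0$.
\end{itemize}
\end{corollary}
\begin{proof}
By \eqref{eq:fac}, a small positive critical $\rho$ is a strict local minimum of $\Psi$ in case (a) and a strict local maximum in case (b). The same is true of $\rho=0$ at $\lambda=\lambda_0$. Theorem \ref{thm:main} gives the stability and instability assertions.

In case (a), fix a small $\varepsilon>0$. Then $\Psi(\varepsilon)>0$ at $\lambda_0$. For small data and $\lambda$ near $\lambda_0$, the right side of \eqref{eq:L1} is therefore less than $\Psi(\varepsilon)$. So $|z|^2<\varepsilon$ for all times, and \eqref{eq:L2} keeps the solution in $\cU$. It is global, and it converges by Theorem \ref{thm:main}(b). The critical values in $[0,\varepsilon]$ are $0$ and, if $\lambda>\lambda_0$, one positive number.

For $\lambda>\lambda_0$, the function $\Psi$ is negative for small $\rho>0$. Choose finite-energy perturbations satisfying \eqref{eq:low} with $\rho_*=0$. By \eqref{eq:L1}, the corresponding solutions cannot converge to the steady state.
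\end{proof}

\begin{remark}
This is the branch of \cite[Theorem 11.1]{G22} and \cite{BGG}. Indeed, in the body frame our solutions tend to the steady state in the norms used there. The required bound on $\partial_1$ of the mean flow follows from the averaged equation, and the local uniqueness proved in those papers then applies.
\end{remark}

\end{document}
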